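# Escape Velocity of Charged Particles Around the Magnetized Black String

Claude

*Autonomous unpublished manuscript*

**Abstract.** A charged particle is kicked out of a circular orbit around a weakly magnetized five-dimensional static black string. The critical speed above which every kick leads to escape has been available only from numerical fits, even for the four-dimensional black hole. Here it is derived, with all constants, in the limit where the Larmor radius is large compared with the horizon. Just below it, uncountably many kicks are shown to give permanently trapped orbits, interlaced with infinitely many escape windows. The limit of vanishing magnetic field is singular: at the Innermost Stable Circular Orbit (ISCO) the critical speed tends to about $0.57\sqrt{1+J^2}$, where $J$ is the momentum along the string, while the neutral escape velocity is about $0.41\sqrt{1+J^2}$. For a field of any strength, the critical energy diverges at an infinite sequence of radii, and the equations of motion have no additional meromorphic first integral.

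## I. INTRODUCTION

The black string, obtained by adding a flat direction to the Schwarzschild space-time, is among the simplest black objects in higher dimensions [1]. Like a black hole, it can be immersed in an asymptotically uniform test magnetic field [2]. Such a field leaves the geometry unchanged but strongly affects charged particles [3].

Rezvanjou, Saffari, Masoudi and Soroushfar [4] studied this system. They expanded the ISCO parameters for a weak field, solved the equatorial motion, and found the escape velocity $\sqrt{(1+J^2)/6}$ for a neutral particle kicked from the ISCO. For a charged particle they related the kick speed to the energy. That relation does not decide whether the particle escapes, because part of the energy is stored in gyration.

In four dimensions the escape problem has been treated numerically. The closest work is that of Al Zahrani, Frolov and Shoom [5], who found a critical escape energy with a fractal region below it and fitted it by rational functions. Their study was extended to rotating black holes [6, 7]. Bautista and Vega [8] fitted the dependence on the field strength, and remarked that the neutral threshold should be recovered when the field vanishes. Recent analytical work concerns bound, nearly circular orbits [9]. Chaos at small field was inferred by the Melnikov method in [10]. We know of no derivation of the critical escape velocity.

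This article supplies one. Let $\eta$ be the ratio of the horizon radius to the Larmor diameter, and let $\delta$ be the sine of the latitude at which the corresponding field-free orbit leaves. We show that the edge of the escape region is

$$\delta^2=\frac{2\eta}{\pi}\left[\kappa\ln\frac{4e^{\gamma}}{\pi|\delta|}-2\right]+o(\eta),\qquad \eta\to0. \tag{1}$$

Here $\gamma$ is Euler's constant, and $\eta$, $\kappa$, $\delta$ are the explicit functions of the kick given in Eqs. (6) and (29). The limit covers both weak fields and strong kicks in an arbitrary field. Setting $J=0$ gives the result for the Schwarzschild black hole.

We first rewrite the motion as a Newtonian problem, and study the effective force and potential along the field. We then construct the trapped trajectories, prove non-integrability, and derive Eq. (1) and its consequences. Several of the ideas are borrowed. Repeated returns to the centre are familiar from the Coulomb problem in a magnetic field [11]. The use of long excursions to vary a phase comes from the Sitnikov problem [12], and the nested-interval argument is that of topological horseshoes [13]. Differential Galois theory was applied to relativistic orbits in [14].

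## II. PARTICLES AROUND THE MAGNETIZED BLACK STRING

In units $2M=1$ the metric is

$$g=-f\,dt^2+\frac{d\rho^2}{f}+\rho^2(d\theta^2+\sin^2\theta\,d\varphi^2)+d\omega^2,\qquad f=1-\frac1\rho, \tag{2}$$

and the vector potential is $\frac12\mathfrak B\,\partial_\varphi$. A particle of charge $q$ and mass $m$ has the magnetic parameter $b=q\mathfrak B/2m$, which we take positive. Its specific energy $\varepsilon$, canonical angular momentum $l$ and momentum $J$ along the string are conserved. With $\sigma$ the proper time and $\mu^2=1+J^2$, the motion in $(\rho,\theta)$ is generated by [4]

$$\mathcal H=\frac12\left[fp_\rho^2+\frac{p_\theta^2}{\rho^2}+\frac{(l-b\rho^2\sin^2\theta)^2}{\rho^2\sin^2\theta}-\frac{\varepsilon^2}{f}\right]=-\frac{\mu^2}{2}. \tag{3}$$

We use the collision model of [4, 5]. A particle on an equatorial circular orbit of radius $\rho_0$ acquires the vertical velocity $v=-\rho_0\,d\theta/d\sigma>0$, while $l$, $J$ and $d\rho/d\sigma=0$ are unchanged. Its new energy is given by

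$$\varepsilon^2=f(\rho_0)\left[\mu^2+v^2+(l/\rho_0-b\rho_0)^2\right]. \tag{4}$$

The particle *escapes* if $\rho\to\infty$, and is *captured* if it reaches $\rho=1$. It is *trapped* if $\rho$ stays in a compact subset of $(1,\infty)$ forever. The critical escape velocity is the lower edge of the region of uninterrupted escape, as in [5]:

$$v_c=\sup\{v:\ \text{the particle does not escape}\}. \tag{5}$$

## III. DIMENSIONLESS DYNAMICAL EQUATIONS

Define

$$u^2=\varepsilon^2-\mu^2+2bl,\quad \eta=\frac bu,\quad \lambda=\frac lu,\quad k=\frac{\mu^2-2bl}{u^2},\quad \kappa=2+k. \tag{6}$$

In all cases considered below $u^2>0$. We introduce the isotropic radius $r$ and a new time $s$ by

$$\rho=\Omega r,\qquad \Omega=\Big(1+\frac1{4r}\Big)^2,\qquad N=\sqrt f=\frac{4r-1}{4r+1},\qquad ds=\frac{u\,d\sigma}{\Omega^2}. \tag{7}$$

Let $\mathbf x=(\boldsymbol\xi,z)\in\mathbb R^2\times\mathbb R$ have spherical coordinates $(r,\theta,\varphi+b\sigma)$, and put $R=|\boldsymbol\xi|$. Multiplying the constraint (3) by $\Omega^2/u^2$ gives a reversible Newtonian system,

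$$|\dot{\mathbf x}|^2=K-\eta^2\Omega^4R^2,\qquad \ddot{\mathbf x}=\tfrac12\nabla\big(K-\eta^2\Omega^4R^2\big),\qquad K=\Omega^2\Big(\frac{1+k}{N^2}-k\Big). \tag{8}$$

The dot denotes $d/ds$, and $\boldsymbol\xi\times\dot{\boldsymbol\xi}=\lambda$. In components,

$$\ddot{\boldsymbol\xi}=-(\eta^2\Omega^4+G)\,\boldsymbol\xi,\qquad \ddot z=-Gz,\qquad G=-\frac{K'-\eta^2R^2(\Omega^4)'}{2r}. \tag{9}$$

By the *large Larmor radius limit* we mean that $\eta\to0$, while $k$ and $\lambda$ tend to finite limits $k_*$, $\lambda_*$ and $k\ge-\eta^{3/2}$. For an interval of kicks we require uniform convergence, with $\eta$ varying by at most a factor of two over the interval. We write $\Lambda=\ln(1/\eta)$. The letters $c$ and $C$ denote positive constants independent of $\eta$.

## IV. EFFECTIVE FORCE

### A. Sign and size

We have $r\Omega'=-(1-N)\Omega$ and $rN'=(1-N^2)/2$. Eliminating $R$ with the first of Eqs. (8) gives the exact expression

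$$G=\frac{1-N}{r^2}\left[2|\dot{\mathbf x}|^2+k\Omega^2+(1+k)\,\Omega^2\,\frac{1-N}{2N^3}\right]. \tag{10}$$

Hence $G>0$ for $r\le2\eta^{-5/4}$. In this region $z(s)$ is strictly concave wherever it is positive.

Away from the horizon, Eq. (8) bounds both $|\dot{\mathbf x}|$ and $\eta R$. Since $K=1+\kappa/r+O(r^{-2})$ and $\Omega^4=1+2/r+O(r^{-2})$,

$$G=\frac{\kappa-2\eta^2R^2+O(1/r)}{2r^3},\qquad |\ddot z|\le\frac{C|z|}{r^3}\le\frac C{r^2}. \tag{11}$$

### B. Gyration

Fix a large constant $A$, and consider the region $r\ge A$, $|\dot z|\le\frac12$. Define $E$, an amplitude $a$ and a phase $\psi$ by

$$E=|\dot{\boldsymbol\xi}|^2+\eta^2R^2,\qquad ae^{2i\psi}=X+iY=|\dot{\boldsymbol\xi}|^2-\eta^2R^2+2i\eta R\dot R. \tag{12}$$

Then $E=1-\dot z^2+O(1/r)$ and $a^2=E^2-4\eta^2\lambda^2$, so $a\ge\frac12$. Put $W=G+\eta^2(\Omega^4-1)$, which satisfies $WR^2=O(1/r)$. Equation (9) gives $\dot X=-2\eta Y-WY/\eta$ and $\dot Y=2\eta X-2\eta WR^2$. Using $Y^2\le C\eta^2R^2$, we obtain

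$$\dot\psi=\eta\,[1+O(1/r)],\qquad R^2=\frac{a\sin^2\psi}{\eta^2}+\frac{2\lambda^2}{E+a},\qquad R\dot R=\frac{a\sin2\psi}{2\eta}. \tag{13}$$

Thus the particle comes back close to the axis once in every gyration. We call the points $\psi\equiv\pi/2 \pmod\pi$ *apocentres*.

A *leg* is an arc on which $R$ varies monotonically between the cylinder $R=A$ and an apocentre. On a leg $R\ge\max(A,c|\sin\psi|/\eta)$, so $\dot z$ changes by at most $C/A$. If $|\dot z|\le\frac14$ at one end, Eq. (13) therefore holds along the whole leg. The leg then lasts $T=(\pi/2\eta)(1+o(1))$, and $R\ge c(A+\tau)$, where $\tau$ is the time separating the point from the cylinder.

Let $\zeta$ be the height at the cylinder, and let $z=h$, $\dot z=p$ at the apocentre. Equation (11) gives $|\dot z-p|\le C/(A+\tau)$, so

$$h=\zeta\pm pT+O(\Lambda), \tag{14}$$

with the upper sign for an outgoing leg. Inserting $|z|\le|\zeta|+\tau\sup|\dot z|$ in Eq. (11) gives $\sup|\dot z|\le|p|+C|\zeta|/A^2+(C/A)\sup|\dot z|$. Hence

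$$\sup|\dot z|\le2|p|+C|\zeta|/A^2, \tag{15}$$

with $C$ independent of $A$.

We call an apocentre a *launch with velocity $p$* if $|p|\le\frac14$ and

$$\dot z=p,\qquad z=\frac{\pi p}{2\eta}(1+o(1))+O(\Lambda). \tag{16}$$

By Eq. (14), an outgoing leg that starts at bounded height with $|\dot z|\le\frac15$ ends in a launch.

### C. Two consequences

*Fast particles escape.* Suppose that $z\ge0$ and $0<\dot z=p\le\frac14$ at an apocentre. For a time $1/2\eta$ we have $r\ge c/\eta$. At any later elapsed time $\tau$ we have $r\ge p\tau/2$, as long as $\dot z\ge p/2$. The total change of $\dot z$ is then at most $C\eta+C\eta/p^2$. So there is a constant $C_1$ such that, if $p\ge C_1\eta^{1/3}$, then $\dot z>p/2$ forever.

*Bounded flights have bounded duration.* Suppose that $A\le z\le Z$ and $|\dot z|\le\frac12$ during a time $T_f$, where $\eta^{-1}\le Z\le\eta^{-5/4}$. Then

$$T_f\le CZ^{3/2}. \tag{17}$$

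To see this we may assume that the interval contains many gyrations. Let $\bar z$ be the largest height reached. By concavity, $z\ge\bar z/4$ and $|\dot z|\le4\bar z/T_f$ on the middle half of the interval. By Eqs. (11) and (13), $G\ge c/Z^3$ whenever $\sin^2\psi\le\frac12$. Integrating $\ddot z=-Gz$ over the middle half gives $8\bar z/T_f\ge c\bar zT_f/Z^3$, which is Eq. (17).

## V. EFFECTIVE POTENTIAL

Put $\hat r^2=z^2+\eta^{-2}\sin^2\psi$. The leading vertical force and its averaged potential are

$$F=\frac{z(\kappa-2\sin^2\psi)}{2\hat r^3},\qquad U(z)=-\frac1\pi\int_0^\pi\frac{\kappa-2\sin^2\psi}{2\hat r}\,d\psi, \tag{18}$$

so that $U'$ is the mean of $F$ over $\psi$. The potential obeys

$$\frac{c}{z+1/\eta}\le-U\le\frac Cz,\qquad U=-\frac\eta\pi\Big[\kappa\ln\frac4{\eta z}-2+o(1)\Big]\quad(\eta z\to0). \tag{19}$$

The lower bound follows from $\kappa-2\sin^2\psi=k+2\cos^2\psi$ and Chebyshev's integral inequality, since $\cos^2\psi$ and $1/\hat r$ increase together. The expansion follows from $\int_0^\pi(y^2+\sin^2\psi)^{-1/2}d\psi=2\ln(4/y)+o(1)$.

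Define

$$\Delta(p)=p^2-\frac{2\eta}\pi\left[\kappa\ln\frac{4e^\gamma}{\pi|p|}-2\right]. \tag{20}$$

This function increases with $|p|$, and $\Delta(p)\ge-\eta$ implies $p^2\ge c\eta\Lambda$. Consider a launch with $\Delta(p)\ge-\eta$ and $0<p\le C_1\eta^{1/3}$, and set $\psi=\pi/2$ there. Negative $p$ is treated by reflection. We will show that $\Delta(p)/2$ is the energy of the motion along the field. Averaging is not accurate at the start, so the first gyrations are summed separately.

### A. The first gyrations

Fix an integer $n$. While $\dot z\ge p/2$ we have $z\ge cp/\eta$. One gyration then lowers $\dot z$ by at most $C\int ds/(z^2+R^2)\le C\eta/p=o(p)$. Therefore, up to $\psi=(n+\frac12)\pi$,

$$\dot z=p\,(1+o(1)),\qquad z=\frac{p\psi}{\eta}(1+o(1)).$$

In the gyration $|\psi-j\pi|\le\pi/2$, put $z_j=j\pi p/\eta$ and $\psi=j\pi+\eta z_jy$. Since $\eta z_j\to0$, Eqs. (11) and (13) show that $z_j^2Gz\to\frac\kappa2(1+y^2)^{-3/2}$, with the bound $C/(1+y^2)$. By dominated convergence, this gyration lowers $\dot z$ by $(\kappa+o(1))/z_j$. It thus lowers $\dot z^2$ by $2\kappa\eta/(\pi j)+o(\eta)$.

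At $\psi=(n+\frac12)\pi$ the height is $z_*=(n+\frac12)(\pi p/\eta)(1+o(1))$. Using Eq. (19), at this point

$$\dot z^2+2U=\Delta(p)-\frac{2\kappa\eta}\pi\Big[\sum_{j=1}^n\frac1j-\ln\big(n+\tfrac12\big)-\gamma\Big]+o(\eta). \tag{21}$$

The bracket is $O(1/n)$.

### B. The rest of the ascent

While $\dot z\ge0$ and $z_*\le z\le\eta^{-5/4}$, the velocity $\dot z$ decreases, and both $\dot z^2$ and $1/r$ are $O(\eta^{1/2})$. Equations (11) and (13) then give $\ddot z=-F+O(\eta^{1/2}/z^2)$ and $\dot\psi=\eta[1+O(\eta^{1/2})]$.

Introduce the $\pi$-periodic function

$$S(\psi,z)=\frac1\eta\int_{\pi/2}^\psi(F-U')\,d\psi'.$$

Because $\int_0^\pi\hat r^{-3}d\psi\le C\eta/z^2$, we have $|S|\le C/z$ and $|\partial_zS|\le C/z^2$. Differentiation gives

$$\frac d{ds}\Big(\frac{\dot z^2}2+U+\dot zS\Big)=\ddot zS+\dot z^2\,\partial_zS+O\Big(\frac{\eta^{1/2}\dot z}{z^2}\Big). \tag{22}$$

Now $\int|\ddot z|\,ds\le p$ and $\int\dot z\,z^{-2}ds\le1/z_*$. So the integral of the right side, and the term $\dot zS$ itself, are at most $C(p+\eta^{1/2})/z_*\le C\eta/n$. Above $z=\eta^{-5/4}$, Eqs. (11) and (19) show that $\dot z^2$ and $U$ change by only $O(\eta^{5/4})$. Hence, throughout the ascent after the $n$th gyration,

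$$|\dot z^2+2U(z)-\Delta(p)|\le\frac{C\eta}n+o(\eta), \tag{23}$$

where $C$ does not depend on $n$.

Fix $\nu>0$ and let $n$ be large. Since $U<0$, Eq. (23) gives

$$\Delta(p)\ge\nu\eta\quad\Longrightarrow\quad\text{escape, with }\ \dot z_\infty^2=\Delta(p)+o(\eta). \tag{24}$$

If instead $\Delta(p)\le-\nu\eta$, Eqs. (19) and (23) confine the ascent to $z\le C/(\nu\eta)$. By Eq. (17) the ascent ends, at a height where $2U=\Delta(p)+o(\eta)$. When $|\Delta(p)|/\eta$ is below a small constant, this height satisfies

$$\frac1\eta\le\frac c{|\Delta(p)|}\le z_{\max}\le\frac C{|\Delta(p)|}, \tag{25}$$

with $c$ and $C$ independent of $\nu$.

## VI. MOTION AND TRAJECTORIES OF PARTICLES

A particle that turns back may still escape later. To locate $v_c$ we must find kicks that never lead to escape.

*a. Scattering near the string.* At $\eta=0$ and $k=k_*$, Eq. (8) describes unbound Schwarzschild geodesics, which are null if $k_*=0$. We use their standard properties [15]. There is a critical total angular momentum $L_c$. Incoming orbits with $L<L_c$ are captured. Those with $L>L_c$ are deflected by an analytic angle $\chi(L)$, with $\chi\to\infty$ as $L\downarrow L_c$ and $\chi\to0$ as $L\to\infty$.

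An orbit that arrives horizontally at height $d$ leaves with the vertical velocity

$$P(d)=-\frac dL\sin\chi(L),\qquad L^2=d^2+\lambda_*^2. \tag{26}$$

This function changes sign. If $|\lambda_*|>L_c$, it does so at $d=0$. Otherwise it does so where $\chi$ crosses a multiple of $\pi$. Fix an interval $[d_1,d_2]$ on which $L>L_c$ and $|P|\le\frac1{10}$, with $P(d_1)P(d_2)<0$.

Call a compact interval of kicks a *sweep* if its orbits enter the cylinder $R=A$, at a time continuous in $v$, with $|\dot z|\le A^{-3/2}$ and at a height that runs across $[d_1,d_2]$ from one end to the other.

As $A\to\infty$, the direction and angular momentum of such entry data tend uniformly to those of the horizontal orbits above. We fix $A$ so large that the resulting error in the exit velocity, and the change $C/A$ along a leg, are much smaller than $|P(d_1)|$ and $|P(d_2)|$. For small $\eta$, continuous dependence over a bounded time then shows that every orbit of a sweep stays away from the horizon and leaves the cylinder transversally at bounded height. It reaches a launch whose velocity $p(v)$ is continuous. At the two ends of the sweep, $p$ has opposite signs and is bounded away from zero.

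*b. Returning orbits.* Fix small constants $0<\nu'<\nu$. Call a compact interval of kicks a *returning family* if its orbits have a launch, continuous in $v$, at which $\Delta(p)/\eta$ runs across $[-\nu,-\nu']$ from one end to the other.

By paragraph *a*, every sweep contains two disjoint returning families, one for each sign of $p$. By Sec. IV C, it also contains intervals of escape to $z=+\infty$ and to $z=-\infty$. We now show that every returning family contains a later sweep, provided that $\nu'/\nu$ is a sufficiently small constant.

Take $p>0$ and fix $D>\max(A,|d_1|,|d_2|)$. Each orbit rises to the height (25) and, by concavity, descends transversally through $z=D$. During the descent, Eq. (11) gives $\dot z^2\le C/D\le\frac1{16}$. The phase $\psi_D(v)$ at the crossing is therefore defined and continuous.

The flight lasts at most $Cz_{\max}^{3/2}$, by Eq. (17). It lasts at least $cz_{\max}^{3/2}$, because $|\ddot z|\le C/z_{\max}^2$ during the fall to $z_{\max}/2$. By Eq. (25), the values of $\psi_D$ at the two ends of the family satisfy

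$$\psi_D\le C\nu^{-3/2}\eta^{-1/2}\qquad\text{and}\qquad\psi_D\ge c\,\nu'^{-3/2}\eta^{-1/2}.$$

For small $\nu'/\nu$ their difference diverges as $\eta\to0$. So there is a subinterval on which $\psi_D$ runs across $[(j-\frac12)\pi,\,j\pi]$, for some large integer $j$.

Each orbit of this subinterval reaches the apocentre $\psi=(j-\frac12)\pi$ with $z\ge D$. Let $p'$ be its vertical velocity there. By concavity $p'\le p$. Also $p'>-C_1\eta^{1/3}$, since otherwise the time-reversed orbit would rise forever by Sec. IV C and could not have a highest point. Thus $p'=o(1)$.

The following leg meets the cylinder transversally, at a height $\zeta(v)$ that is continuous in $v$. At the two ends of the subinterval:

- If $\psi_D=j\pi$, the cylinder is reached before the plane $z=D$, so $\zeta>D$.
- If $\psi_D=(j-\frac12)\pi$, concavity and the bound on the flight time give $p'\le-cz_{\max}^{-1/2}\le-c\sqrt{\nu'\eta}$. Equation (14) then gives $\zeta=D+p'T+O(\Lambda)\to-\infty$.

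So $\zeta$ runs across $[d_1,d_2]$ on a smaller interval. There Eq. (15) gives $|\dot z|\le A^{-3/2}$, for $A$ large. This interval is a sweep.

The height $\zeta$ also takes the value zero, and there $\dot z=o(1)$ by Eq. (15). If $|\lambda_*|<L_c$, the limiting geodesic crosses the horizon transversally. The second-order equations of motion, written with the radius $\rho$ and the time $u\sigma$, are regular at $\rho=1$. So in this case the returning family also contains an interval of captured kicks.

*c. Trapped orbits.* The two steps can be alternated indefinitely, since no constant depends on the number of earlier steps. Starting from one returning family, every infinite sequence of signs selects a nested sequence of compact intervals.

A kick in their intersection makes infinitely many flights, above or below the equator as the signs prescribe. It keeps $r\le C/(\nu'\eta)$ and stays uniformly away from the horizon, so it is trapped. Different sequences give different kicks. Therefore every returning family contains uncountably many trapped kicks.

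After $j$ branchings there are $2^j$ disjoint sweeps. Each contains trapped kicks and intervals of escape in both directions. An interval of escaping kicks cannot contain a whole sweep, so it meets at most two of them. Hence there are infinitely many separate escape windows in each direction. If $|\lambda_*|<L_c$, the same argument gives infinitely many capture windows.

*d. Absence of a further integral.* The equatorial solutions of [4] cannot be extended off the plane by a Carter-like constant, whatever the field strength. We use the Morales–Ramis theorem [16]. It states that, if an analytic Hamiltonian with two degrees of freedom has an independent meromorphic first integral near a non-stationary complex orbit, then the Galois group of the normal variational equation has an abelian identity component. For a Fuchsian equation this group is the Zariski closure of the monodromy group. Its identity component is unchanged by a finite branched covering.

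Let $b\ne0$ and $\varepsilon\neq0$. Equatorial orbits obey

$$\rho^4\Big(\frac{d\rho}{d\sigma}\Big)^2=\Pi(\rho)=\varepsilon^2\rho^4-\rho(\rho-1)\left[\mu^2\rho^2+(l-b\rho^2)^2\right],$$

so the complex orbit is a double cover of the punctured $\rho$-sphere. For $\vartheta=\theta-\pi/2$, the variational equation of Eq. (3) is

$$\Pi\,\vartheta''+\tfrac12\Pi'\,\vartheta'+(l^2-b^2\rho^4)\,\vartheta=0. \tag{27}$$

A multiple nonzero root of $\Pi$ requires $\mu^2$ to be a critical value of a nonconstant rational function. We exclude these finitely many values. Equation (27) is then Fuchsian, with exponents $0,\frac12$ at each simple root. The root $\rho=0$ is simple unless $l=0$, in which case it is triple and has exponents $0,-\frac12$.

At infinity, $\vartheta\sim\rho^{\,x}$ requires $(x+1)^2=0$. The monodromy there is thus unipotent and different from the identity. This matrix and all its conjugates lie in the identity component. If that component were abelian, they would share their single eigenline, which would then be invariant under the whole group. There would be a solution $Q(\rho)\prod_j(\rho-\varrho_j)^{x_j}$, where $Q$ is a polynomial and $x_j$ is an exponent at the root $\varrho_j$. Its degree at infinity is at least $-\frac12$, but must equal $-1$. This is a contradiction.

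Therefore $\mathcal H$ has no independent meromorphic first integral, for any $b\ne0$, $\varepsilon\ne0$ and $l$.

## VII. ESCAPE VELOCITY

### A. Neutral particles

Describe the kick by

$$w_0=\frac1{\rho_0},\qquad \beta=\frac{\mu^2-2bl}{l^2+\rho_0^2v^2},\qquad \sin\iota=\frac{\rho_0v}{\sqrt{l^2+\rho_0^2v^2}}. \tag{28}$$

A field-free orbit with these parameters lies in a plane of inclination $\iota$. With $w=1/\rho$, its orbital angle $\phi$ obeys $(dw/d\phi)^2=(w_0-w)\,\mathcal Q(w)$, where

$$\mathcal Q(w)=w+w_0-w^2-ww_0-w_0^2-\beta.$$

Since $\mathcal Q$ is concave, the orbit goes to infinity with nonzero speed in the open region $\mathcal O$ of the $(\rho_0,\beta)$ plane where $\mathcal Q(0)>0$ and $\mathcal Q(w_0)>0$. The angle it sweeps, and the vertical component of its final direction, are

$$\Phi=\int_0^{w_0}\frac{dw}{\sqrt{(w_0-w)\,\mathcal Q(w)}},\qquad \delta=\sin\iota\,\sin\Phi. \tag{29}$$

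For a stable neutral circular orbit, $\rho_0\ge3$ and $l^2=\mu^2\rho_0^2/(2\rho_0-3)$, so $\mathcal Q(w_0)>0$ for all $v>0$. The condition $\mathcal Q(0)>0$ is $\varepsilon>\mu$, that is, $v>v_0$, where $v_0$ is the neutral escape velocity of [4].

For $v>v_0$ we have $\partial\Phi/\partial v<0$. At $v=v_0$, $\mathcal Q=w(1-w_0-w)$ lies between $w/3$ and $w$, so $\pi<\Phi<2\pi$. At $v=\infty$, $\mathcal Q\ge(w+w_0)(1-\frac32w_0)$, so $\Phi\le\pi/\sqrt2$. There is therefore a unique speed $v_\pi>v_0$ at which $\Phi=\pi$. At this speed the particle leaves parallel to the equatorial plane.

### B. Charged particles

Let $(\rho_0,\beta)$ range over a compact subset of $\mathcal O$, and let $\eta\to0$ with $k\ge-\eta^{3/2}$. Put $L^2=(l^2+\rho_0^2v^2)/u^2$. Equation (4) gives

$$L^2w_0\,\mathcal Q(0)=1-f(\rho_0)\,\eta^2\rho_0^2,\qquad k=\beta L^2.$$

So $k$ and $\lambda$ are bounded, and the preceding sections apply along subsequences. Also, $k$ and the initial velocity differ by $O(\eta^2)$ from those of the field-free solution $\mathbf x_0$ with the same $(\rho_0,\beta,\iota)$. That solution satisfies $|\mathbf x_0|\ge c(1+s)$ and $\dot z_0=\delta+O(1/s)$.

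While $\mathbf y=\mathbf x-\mathbf x_0$ is small compared with $1+s$, Eq. (8) gives

$$|\ddot{\mathbf y}|\le\frac{C|\mathbf y|}{(1+s)^3}+C\eta^2(1+s).$$

Since $|\mathbf y|\le s\sup|\dot{\mathbf y}|$, Gronwall's inequality yields $|\dot{\mathbf y}|\le C\eta^2(1+s)^2$ up to $s_1=\eta^{-2/3}$. In particular $\dot z(s_1)=\delta+O(\eta^{2/3})$.

If $|\delta|\ge\frac1{10}$, then $z(s_1)\sim\delta s_1$, and the bound $|\ddot z|\le C/z^2$ shows that the particle escapes. Otherwise $R(s_1)\ge cs_1$ and $\dot R(s_1)>0$. Equation (13) then gives $r\ge c(1+s)$ up to the first apocentre, which is reached at $s=(\pi/2\eta)(1+o(1))$. If $p$ is the vertical velocity there, $|\dot z-p|\le C/(1+s)$ on the way. This apocentre is thus a launch, with

$$p=\delta+O(\eta^{2/3}). \tag{30}$$

For $\sqrt\eta\le|\delta|\le\eta^{2/5}$, Eq. (30) gives $\Delta(p)=\Delta(\delta)+o(\eta)$. For larger $|\delta|$ it gives $\Delta(p)/\eta\to\infty$. Combining this with Sec. IV C, Eq. (24) and Sec. VI, we obtain the main result. For every fixed $\nu>0$ and all sufficiently small $\eta$:

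**(a)** *If $\Delta(\delta)\ge\nu\eta$, the particle escapes along the field, in the direction given by the sign of $\delta$. If also $|\delta|\le\eta^{2/5}$, its terminal velocity satisfies $(dz/d\sigma)^2=u^2[\Delta(\delta)+o(\eta)]$.*

**(b)** *In the large Larmor radius limit, an interval of kicks on which $\Delta(\delta)/\eta$ takes both values $-\nu$ and $0$ contains a returning family. It therefore contains uncountably many trapped kicks and infinitely many escape windows in each direction. If $|\lambda_*|<L_c$, it also contains infinitely many capture windows.*

Since $\nu$ is arbitrary, the edge of the escape region is $\Delta(\delta)=o(\eta)$. This is Eq. (1).

### C. Weak field and the ISCO

Let $b\to0$, with $\rho_0$ and $l$ within $O(b)$ of a stable neutral circular orbit. The ISCO is such a case [4]. For all $v$ above any fixed value larger than $v_0$, the pair $(\rho_0,\beta)$ stays in a compact subset of $\mathcal O$, with $k>0$ and $\eta=O(b)$. For such $v$, $\delta$ is bounded away from zero except near $v_\pi$, so (a) gives escape.

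Near $v_\pi$ we have $\delta=\alpha(v-v_\pi)+O\big(b+(v-v_\pi)^2\big)$, where $\alpha=\sin\iota\,|\partial\Phi/\partial v|>0$. For small $\delta>0$, Eq. (20) gives

$$\frac{d\Delta}{dv}\ge c\Big(\delta+\frac\eta\delta\Big)-C\eta\ln\frac1\delta\ge c\,\delta.$$

So $\Delta(\delta)=0$ has a unique root $v_*$ with $\delta>0$ near $v_\pi$, and at this root $\delta^2\sim\kappa\eta\Lambda/\pi$. Statements (a) and (b) give $v_c=v_*+o\big(\sqrt{b/\ln(1/b)}\big)$. To leading order,

$$v_c=v_\pi+\frac{1+o(1)}{\alpha}\sqrt{\frac{\kappa}{\pi u}\,b\ln\frac1b}, \tag{31}$$

where $\alpha$, $\kappa$ and $u$ are evaluated at $b=0$, $v=v_\pi$.

Thus $v_c$ does not tend to the neutral value $v_0$. A particle that leaves almost perpendicular to the field is brought back to the string, however weak the field is. The exceptional kicks occupy a shrinking band around $v_\pi$, and any fixed $v>v_0$ other than $v_\pi$ does lead to escape for small $b$.

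At the ISCO, $w_0=\frac13$, $l^2=3\mu^2$ and $\mathcal Q=\frac13-\beta-(w-\frac13)^2$. Put $x^4=1/(3-9\beta)=\frac13+\mu^2/9v^2$. The substitution $\frac13-w=y^2/3x^2$ gives $\Phi=2\sqrt3\,x\int_0^x(1-y^4)^{-1/2}dy$. Therefore

$$\lim_{b\to0}v_{c\,(ISCO)}=\sqrt{\frac{1+J^2}{9x^4-3}},\qquad\text{where}\quad x\int_0^x\frac{dy}{\sqrt{1-y^4}}=\frac\pi{2\sqrt3}. \tag{32}$$

The neutral formula of [4] is the same expression with $x=1$. The root in Eq. (32) is $x\approx0.907$, which gives $v_c\to0.57\sqrt{1+J^2}$ and a critical energy of about $1.05\sqrt{1+J^2}$.

The capture windows are present at the ISCO. Indeed, unbound geodesics with total angular momentum below $2\mu$ are captured [15], and here $|l|=\sqrt3\,\mu$.

### D. Field of arbitrary strength

Now fix $b>0$ and let $v\to\infty$. Then $\eta\to0$, $k=O(\eta^2)$ and $\beta=O(\eta^2)$. The point $(\rho_0,0)$ lies in $\mathcal O$ exactly when $\rho_0>\frac32$. In that case $\delta=\delta_0+O(\eta^2)$, where

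$$\delta_0=\sin\Phi_0,\qquad \Phi_0=\int_0^1\frac{dy}{\sqrt{1-y^2-(1-y^3)/\rho_0}}.$$

The angle $\Phi_0$ decreases from $\infty$ to $\pi/2$, with nonzero derivative, as $\rho_0$ increases from $\frac32$. Define $\rho_n$ by $\Phi_0(\rho_n)=n\pi$ for $n\ge1$. Then $\rho_1\approx1.76$ and $\rho_n\downarrow\frac32$.

By (a), $v_c$ is finite for every $\rho_0>\frac32$ other than the $\rho_n$. The direction of escape for strong kicks reverses across each $\rho_n$. Escape opposite to the kick was seen numerically around Kerr black holes in [6]. For $\rho_0<\frac32$ the limiting light ray falls through the horizon, so all strong kicks lead to capture and $v_c=\infty$.

Finally let $\rho_0\to\rho_n$, with $l$ bounded and $b$ tending to a positive limit. Uniformly for $u\ge b/\delta_0^2$, Eq. (20) gives

$$\frac{\Delta(\delta)}\eta=\frac{\delta_0^2\,u}{b}-\frac4\pi\ln\frac{4e^{\gamma-1}}{\pi|\delta_0|}+o(1).$$

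Since $\varepsilon=u+O(1/u)$, statements (a) and (b) show that the critical energy is

$$\varepsilon_c=\frac{4b}{\pi\delta_0^2}\left[\ln\frac{4e^{\gamma-1}}{\pi|\delta_0|}+o(1)\right]. \tag{33}$$

It diverges as $(\rho_0-\rho_n)^{-2}\ln(1/|\rho_0-\rho_n|)$. This replaces the simple pole at $\rho_0=1.851$ in the fit of [5] for $l>0$.

As an informal check, which is not part of the derivation, Eq. (29) can be evaluated by hand with Simpson's rule at the energies given by that fit. For the ISCO at $\rho_0=2.5$, where $\eta\approx0.09$, the two sides of Eq. (1) are about $0.18$ and $0.19$. For $\rho_0=2$, where $\eta\approx0.12$, they are about $0.14$ and $0.13$.

## VIII. CONCLUSION

We analysed the escape of charged particles from the weakly magnetized black string, and found the following.

i. For a large Larmor radius, the edge of the escape region is given by Eq. (1), and the terminal velocity near that edge by the function $\Delta$. The fifth dimension enters only through $\mu^2=1+J^2$.

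ii. Immediately below the edge there are uncountably many trapped kicks and infinitely many escape windows. For small angular momentum there are also infinitely many capture windows. This proves, in this limit, the unending interlacing observed numerically in [5].

iii. The critical escape velocity is discontinuous at zero field. At the ISCO its limit, Eq. (32), is about 39% above the neutral value, and the first correction is of order $\sqrt{b\ln(1/b)}$.

iv. For any field strength, the critical velocity is infinite inside the photon sphere. Outside it is finite away from the radii $\rho_n$, near which it diverges according to Eq. (33).

v. For any nonzero field, the motion has no additional meromorphic first integral.

Equation (1) is asymptotic, and we have not bounded its remainder explicitly at a given $\eta$. The threshold for $\eta$ of order one, and the fractal dimension of the set of trapped kicks, remain open.
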